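\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\real}{\mathrm{Re\,}}
\newcommand{\imag}{\mathrm{Im\,}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Resolvent and Carleman estimates]{Sharp resolvent and Carleman estimates for the Lam\'e operator and failure of strong unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon, Lee, and Seo obtained sharp $L^p$--$L^q$ resolvent estimates for the Lam\'e operator $-\Delta^\ast$ in a certain range of exponents, and showed that its uniform Carleman estimate fails. We strengthen both results. First, we express the norm of the resolvent in terms of that of the Laplacian for all admissible $p,q$, including $p=1$ and $q=\infty$, with the exact dependence on the Lam\'e coefficients. Secondly, for $d\ge3$ we find the sharp bound for the resolvent conjugated by $e^{v\cdot x}$, for all weights and nonzero spectral parameters, on the uniform boundedness range minus two points. Thirdly, we show that the failure of the Carleman estimate reflects a failure of uniqueness. If $\lambda+\mu\neq0$, the inequality $|\Delta^\ast u|\le V|u|$ has the strong unique continuation property for $V\in L^{d/2}_{loc}$ if and only if $d=3$ or $d=4$. Thus the Jerison--Kenig theorem is false for the Lam\'e operator in every dimension $d\ge5$.
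\end{abstract}
\maketitle

\section{Introduction}
For $d\ge2$ and vector fields $u\colon\R^d\to\C^d$, consider the Lam\'e operator
\[ -\Delta^\ast u=-\mu\Delta u-(\lambda+\mu)\nabla\div u,\qquad \mu>0,\quad \nu:=\lambda+2\mu>0. \]
Our subject is the best constant $K_{p,q}(v,z)$ in the inequality
\begin{equation}\label{e:K}
\|e^{v\cdot x}u\|_q\le K_{p,q}(v,z)\|e^{v\cdot x}(-\Delta^\ast-z)u\|_p,\qquad u\in C_c^\infty(\R^d)^d,
\end{equation}
where $v\in\R^d$ and $z\in\C$, together with the related unique continuation problem. For $v=0$ this is a resolvent estimate, and for $z=0$ it is a Carleman estimate. These two cases are treated in the two theorems of Kwon, Lee, and Seo \cite{KLS}.

\subsubsection*{Notations}
We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Unless we say otherwise, $C$ depends only on $d,p,q,\lambda,\mu$. For $1\le p,q\le\infty$ and $n\ge 2$ set
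\[ \sigma=\frac1p-\frac1q,\qquad \gamma_n=\max\Big\{0,\ 1-\frac{n+1}2\sigma,\ \frac{n+1}2-\frac np,\ \frac nq-\frac{n-1}2\Big\}. \]
The pair $(p,q)$ is \emph{admissible} in dimension $n$ if $0\le\sigma<2/n$, or if $\sigma=2/n$ and $1<p<q<\infty$. For any other pair the resolvents of $-\Delta$ and $-\Delta^\ast$ are unbounded from $L^p$ to $L^q$ (\cite[Proposition 1.1]{KL}, \cite[Proposition 1.2]{KLS}).

\subsubsection*{Resolvent estimate for the Laplacian}
For $z\in\C\setminus[0,\infty)$ let $N_n(z)$ be the norm of $(-\Delta-z)^{-1}$ from $L^p(\R^n)$ to $L^q(\R^n)$. The estimate
\begin{equation}\label{e:KL}
N_n(z)\approx |z|^{-1+\frac{n\sigma}2}\Big(\frac{|z|}{\dist(z,[0,\infty))}\Big)^{\gamma_n}
\end{equation}
goes back to Kenig, Ruiz, and Sogge \cite{KRS} and Guti\'errez \cite{Gu} in the \emph{uniform boundedness range} $\mathcal R_1(n)$. This is the set of admissible pairs with
\[ \sigma\ge\frac2{n+1},\qquad \frac1p>\frac{n+1}{2n},\qquad \frac1q<\frac{n-1}{2n}, \]
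and on it $\gamma_n=0$. Kwon and Lee \cite[Theorem 1.4]{KL} proved \eqref{e:KL} on a larger set, which we call $\mathcal R(n)$. Our proofs use only that $\mathcal R(n)$ contains all admissible pairs with $p<2<q$, except those for which $\sigma\ge\frac2{n+1}$ and $\frac{2n}{n+1}\in\{p,q'\}$. Outside $\mathcal R(n)$ logarithms can occur. He and Sikora \cite[Theorem C]{HS} showed that
\begin{equation}\label{e:HS}
N_2(z)\approx\frac1{\dist(z,[0,\infty))}\Big(\log\frac{e|z|}{\dist(z,[0,\infty))}\Big)^{|\frac1p-\frac12|},\qquad \frac43\le p=q\le4 .
\end{equation}

\subsubsection*{Resolvent estimate for the Lam\'e operator}
Following work of Barcel\'o et al.\ \cite{BFPRV} and Cossetti \cite{Co} on dual exponents, it was proved in \cite[Theorem 1.3]{KLS} that $\|(-\Delta^\ast-z)^{-1}\|_{p\to q}$ is comparable to the right side of \eqref{e:KL} if $(p,q)\in\mathcal R(d)$ and $1<p\le q<\infty$. The constants there depend on $\lambda,\mu$. Our first result has no restriction on the exponents and is uniform in the coefficients.

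\begin{thm}\label{t:resol}
Let $d\ge2$, let $(p,q)$ be admissible, and let $z\in\C\setminus[0,\infty)$. Then
\[ \|(-\Delta^\ast-z)^{-1}\|_{p\to q}\approx
\begin{cases} N_d(z)+|z|^{-1}|\log(\nu/\mu)| &\text{if } p=q\in\{1,\infty\},\\[2pt]
\min\{\mu,\nu\}^{-d\sigma/2}N_d(z)&\text{otherwise},\end{cases} \]
with constants depending only on $d,p,q$.
\end{thm}

In particular, the sharp estimate of \cite{KLS} holds on all of $\mathcal R(d)$, although the Riesz transforms are unbounded on $L^1$ and $L^\infty$, and \eqref{e:HS} holds for $-\Delta^\ast$. The estimate is uniform in the incompressible limit $\lambda\to\infty$, except at two pairs of exponents, where the norm grows like $\log\lambda$.

\subsubsection*{Carleman estimates for $-\Delta^\ast$}
For the Laplacian, \eqref{e:K} holds uniformly in $v$ and $z$ when $(p,q)\in\mathcal R_1(d)$ and $\sigma=2/d$ \cite{KRS}. For $-\Delta^\ast$ with $\nu\ne\mu$, the uniform estimate with $z=0$ fails \cite[Theorem 1.5]{KLS}. The next theorem describes the whole transition from the resolvent estimate to this failure. The rate of blow-up is governed by the resolvent of the Laplacian in dimension $d-1$.

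\begin{thm}\label{t:car}
Let $d\ge3$, $\nu\ne\mu$, and $(p,q)\in\mathcal R_1(d)$. If $\sigma=2/d$, assume that $\frac{2(d-1)}d\notin\{p,q'\}$. Then, for all $v\in\R^d$ and $z\in\C\setminus\{0\}$,
\[ K_{p,q}(v,z)\approx(|v|^2+|z|)^{-1+\frac{d\sigma}2}\Big(1+\frac{|v|^2}{|z|}\Big)^{1-\sigma+\gamma_{d-1}}. \]
\end{thm}

For example, $K_{p,q}(v,z)\approx(1+|v|^2/|z|)^{1-2/d}$ when $p=q'=\frac{2d}{d+2}$.

\subsubsection*{Strong unique continuation}
Let $\Omega\subset\R^d$ be a connected open set, and consider
\begin{equation}\label{e:ineq}
|\Delta^\ast u|\le V|u|\quad\text{in }\Omega,\qquad u\in W^{2,\frac{2d}{d+2}}_{loc}(\Omega)^d .
\end{equation}
We call $u$ \emph{flat} at $x_0$ if $\int_{|x-x_0|<r}|u|^2dx=O(r^N)$ for every $N$ as $r\to0$. The \emph{strong unique continuation property} means that a solution which is flat at a point of $\Omega$ vanishes identically. Jerison and Kenig \cite{JK} proved this property for the Laplacian with $V\in L^{d/2}_{loc}$ in all dimensions $d\ge3$. For the Lam\'e system with bounded potentials it holds even with rough variable coefficients \cite{LNW,KLW}. The case of unbounded potentials is raised in \cite[Remarks 3 and 4]{KLS}, where it is observed that the Carleman estimate of \cite{JK} is false for $-\Delta^\ast$. That observation rules out one method of proof. The property itself turns out to depend on the dimension.

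\begin{thm}\label{t:sucp}
Let $d\ge2$ and $\nu\neq\mu$. Then \eqref{e:ineq} has the strong unique continuation property for all $V\in L^{d/2}_{loc}(\Omega)$ if and only if $d=3$ or $d=4$.
\end{thm}

We prove two more precise statements. Let $S_i=\{x\colon e^{-i-1}\le|x|<e^{-i}\}$ for $i\in\mathbb Z$.

\begin{thm}\label{t:pos}
Let $d\in\{3,4\}$. Suppose that $u$ satisfies \eqref{e:ineq} in the unit ball and is flat at $0$. If $\sum_{i\ge0}\|V\|_{L^{d/2}(S_i)}^{d/(d-2)}<\infty$, then $u$ vanishes near $0$.
\end{thm}

\begin{thm}\label{t:neg}
Let $d\ge3$ and $\nu\ne\mu$. There is $u\in C^\infty(\R^d;\R^d)$ which is flat at $0$, does not vanish identically near $0$, and satisfies \eqref{e:ineq} in $\R^d$ with a function $V$ such that
\[ V(x)\lesssim|x|^{-2}\qquad\text{and}\qquad \sum_{i}\|V\|_{L^{d/2}(S_i)}^s<\infty\quad\text{for every } s>\frac d{d-2}. \]
For $d=2$ and $\nu\neq\mu$ there is such a $u$ with $V\in L^1(\R^2)$.
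\end{thm}

The space $L^{d/2}$ corresponds to $s=d/2$, and $\frac d2>\frac d{d-2}$ exactly when $d\ge5$. For $d=3,4$ the two theorems identify the optimal summability exponent.

The closest earlier results are those of Wolff on the scalar inequality $|\Delta u|\le W|\nabla u|$ with $W\in L^d$. He proved strong unique continuation for $d=3,4$ \cite{Wo90} and gave a counterexample for $d\ge5$ \cite{Wo94}. From \cite{Wo90} we take the idea of choosing Carleman parameters for which the weighted mass concentrates on essentially disjoint shells. The plan of raising the order of vanishing step by step, at a summable cost, follows \cite{Wo94}. What is special to $-\Delta^\ast$ is that each step can be made with a bounded term of order zero on a thin set (Proposition \ref{p:block}).

Two remarks conclude this section.

\begin{rem}\label{r:JK}
Let $d\ge3$, $\nu\ne\mu$, and $p=q'=\frac{2d}{d+2}$. For large $\tau\in\frac{d-1}2+\mathbb Z$, the best constant in
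\[ \||x|^{-\tau}u\|_q\le C_\tau\||x|^{-\tau}\Delta^\ast u\|_p,\qquad u\in C_c^\infty(\R^d\setminus\{0\})^d, \]
is $C_\tau\approx\tau^{1-2/d}$. The upper bound is contained in Proposition \ref{p:car}, and the lower bound is proved at the end of Section \ref{s:block}.
\end{rem}

\begin{rem}
Some questions are not settled here. Theorem \ref{t:resol} reduces the resolvent problem to the scalar one, which is tied to the Bochner--Riesz problem \cite{KL,HS}; we prove no new bound for $N_d$. The field in Theorem \ref{t:neg} solves $-\Delta^\ast u+\mathbf Vu=0$ with the matrix potential $\mathbf V=|u|^{-2}(\Delta^\ast u)u^t$, taken to be $0$ where $u=0$. We do not know whether a scalar potential in $L^{d/2}$ can have the same effect when $d\ge5$. Nor do we determine the optimal summability exponent for $d\ge5$.
\end{rem}

\section{Resolvent estimates}\label{s:resol}
In this section and the next, $\|m\|$ denotes the $L^p$--$L^q$ norm of the Fourier multiplier $m$. For a matrix it is comparable to the largest norm of an entry. The kernel of a symbol of order $-2$ decays rapidly, and near the origin it is $O(|x|^{2-d})$, or $O(\log\frac1{|x|})$ if $d=2$. By the inequalities of Young and Hardy--Littlewood--Sobolev, such a symbol has finite norm for every admissible pair.

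\begin{proof}[Proof of Theorem \ref{t:resol}]
Here constants depend only on $d,p,q$. By scaling we may assume $|z|=1$ and $\min\{\mu,\nu\}=1$. Put $a=\max\{\mu,\nu\}$, $r(\xi)=(|\xi|^2-z)^{-1}$, $N=\|r\|$, and $\Pi=\xi\xi^t/|\xi|^2$. The symbol of $-\Delta^\ast$ is $\mu|\xi|^2(I-\Pi)+\nu|\xi|^2\Pi$. Hence that of the resolvent is
\[ M(\xi)=r(\xi)P(\xi)+r(\sqrt a\,\xi)Q(\xi),\qquad \{P,Q\}=\{\Pi,I-\Pi\}. \]
Fix $\beta\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ for $\frac12\le|\xi|\le2$. Let $g=e^{-|\xi|^2}$ and write
\[ r=\beta r+b-z^{-1}g . \]
Then $b$ is a symbol of order $-2$, uniformly in $z$, and $b(0)=0$.

Let $\Theta$ be one of $1,P,Q$. For $j\ge0$, the dyadic piece of $b\Theta$ at $|\xi|\approx2^{-j}$ has a kernel of norm $O(2^{-j})$ in $L^1\cap L^\infty$. The rest of $b\Theta$ is a symbol of order $-2$. So $\|b\Theta\|\lesssim1$. Since $\beta$ is the product of $\beta r$ and a uniformly smooth bump function, $\|\beta r\|\gtrsim1$. Therefore
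\[ N\approx\|\beta r\|\gtrsim 1,\qquad \|(\beta r+b)\Theta\|\lesssim N. \]
Moreover, $\mathrm{tr}(\beta PM)=(\mathrm{tr}\,P)\beta r$ and $\beta P\in C_c^\infty$. This gives $N\lesssim\|M\|$.

Dilating a multiplier by $\sqrt a$ multiplies its norm by $a^{-d\sigma/2}\le1$. With $g_a=g(\sqrt a\,\cdot)$, the matrix $gP+g_aQ$ equals $g_aI+T$ or $gI-T$, where
\[ T=(g-g_a)\Pi=\int_1^a\xi\xi^te^{-s|\xi|^2}ds . \]
Thus $\|M\pm z^{-1}T\|\lesssim N$ for one choice of sign. Together with $N\lesssim\|M\|$ this yields
\[ \|M\|\approx N+\|T\|. \]
Now $\|T\|\lesssim\int_1^as^{-1-d\sigma/2}ds$, which is $O(1)$ if $\sigma>0$ and equals $\log a$ if $\sigma=0$. If $1<p=q<\infty$, then $\|T\|\lesssim\|\Pi\|\lesssim1$. Finally, the kernel of $T_{12}$ is
\[ -x_1x_2\int_1^a(4s^2)^{-1}(4\pi s)^{-d/2}e^{-|x|^2/4s}ds. \]
Its $L^1$ norm is a positive constant times $\log a$. So $\|T\|\approx\log a$ when $p=q\in\{1,\infty\}$.
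\end{proof}

\section{Sharp Carleman estimates: Proof of Theorem \ref{t:car}}
Write $\xi=(\xi_1,\xi')$ and $\gamma=\gamma_{d-1}$. The hypotheses imply that \eqref{e:KL} holds for both $n=d$ and $n=d-1$, and that
\begin{equation}\label{e:exp}
1<p<2<q<\infty,\qquad \gamma\le\frac1{d+1}<\frac2{d+1}\le\sigma<1 .
\end{equation}
We decompose dyadically in $\xi_1$ as in \cite{KRS}. The use of dimension $d-1$ is in the spirit of \cite{JKL}.

\begin{lem}\label{l:freeze}
Let $\Phi$ be a $C^2$ function on $\R$ with values in the space of $L^p(\R^n)$--$L^q(\R^n)$ multipliers. Suppose that it is supported in a compact set of measure $O(\delta)$, and that $\|\Phi\|+\delta^2\|\Phi''\|\le A$. If $n=d$, the multiplier $\Phi(\xi_1)(\xi)$ has norm $O(A)$. If $n=d-1$, the multiplier $\Phi(\xi_1)(\xi')$ on $\R^d$ has norm $O(A\delta^\sigma)$.
\end{lem}
\begin{proof}
The inverse Fourier transform satisfies $\|\check\Phi(s)\|\lesssim A\delta(1+\delta|s|)^{-2}$. In the first case the multiplier is $\int e^{-is\xi_1}\check\Phi(s)(\xi)ds$, and modulation preserves the norm. In the second case the operator is convolution in $x_1$ with the operator-valued kernel $\check\Phi$, and we apply the inequalities of Minkowski and Young.
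\end{proof}

By scaling and rotation, let $|v|^2+|z|=1$ and $v=|v|e_1$. We must show that $K:=K_{p,q}(v,z)\approx|z|^{\sigma-1-\gamma}$. Taking $e^{v\cdot x}u$ in \eqref{e:K} to be a fixed function gives $K\gtrsim1$. The upper bound for $v=0$ follows by a limit, so we assume $v\ne0$. Set
\begin{gather*}
\eta=\xi+iv,\qquad w=\eta^t\eta=|\xi|^2-|v|^2+2i|v|\xi_1,\\
z_1=z/\mu,\qquad z_2=z/\nu,\qquad r_j=(w-z_j)^{-1},\qquad a_j=\imag z_j/(2|v|).
\end{gather*}
The conjugated operator has the symbol $L=(\mu w-z)I+(\nu-\mu)\eta\eta^t$. With $\widetilde L=(\nu w-z)I-(\nu-\mu)\eta\eta^t$ we have
\begin{equation}\label{e:inv}
L\widetilde L=(\mu w-z)(\nu w-z)I,\qquad L^{-1}=\frac{r_1}\mu I-\frac{\nu-\mu}{\mu\nu}\,r_1r_2\,\eta\eta^t .
\end{equation}
We let all multipliers act on Schwartz functions whose Fourier transforms vanish near the hyperplanes $\xi_1=a_j$. Smooth cutoffs in $\xi_1$ which remove shrinking neighborhoods of these hyperplanes commute with $L$, and they converge strongly to the identity in $L^p$ and $L^q$. Hence $K=\|L^{-1}\|$.

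\subsubsection*{Upper bound}
Outside a fixed ball, $L^{-1}$ is uniformly a symbol of order $-2$. Let $\chi=\chi(\xi_1)$ be a fixed function in $C_c^\infty(\R)$ equal to $1$ on a large interval. By \eqref{e:inv} it suffices to show
\begin{equation}\label{e:two}
\|\chi r_j\|\lesssim1,\qquad \|\chi r_1r_2\|\lesssim|z|^{\sigma-1-\gamma}.
\end{equation}
Let $\psi$ generate a smooth dyadic partition of unity on $\R\setminus\{0\}$, and put $m_\delta=\chi\,\psi((\xi_1-a_j)/\delta)r_j$ for dyadic $\delta$. Since $1<p<2<q<\infty$, the Littlewood--Paley inequality in $x_1$ and Minkowski's inequality give $\|\chi r_j\|\lesssim\sup_\delta\|m_\delta\|$. In applying Lemma \ref{l:freeze}, we bound derivatives of $\zeta\mapsto(|\cdot|^2-\zeta)^{-1}$ by Cauchy's estimates on the disc of radius $|\imag\zeta|/2$.

Suppose first that $|v|\le c_0$, with $c_0$ small. Then $r_j=(|\xi|^2-\zeta(\xi_1))^{-1}$, where $\zeta(s)=z_j+|v|^2-2i|v|s$. On the support of $m_\delta$ we have $|\zeta|\approx1$, $|\imag\zeta|\approx|v|\delta$, and $|\zeta'|=2|v|$. Also $N_d(\zeta)\approx1$. The lemma with $n=d$, and with $\min\{\delta,1\}$ in place of $\delta$, gives $\|m_\delta\|\lesssim1$.

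Suppose next that $|v|>c_0$. Then only $\delta\lesssim1$ occur. We have $r_j=(|\xi'|^2-\zeta_j(\xi_1))^{-1}$, where $\zeta_j(s)=z_j-(s+i|v|)^2$. On the support of $m_\delta$ we have $\delta\approx|\imag\zeta_j|\le|\zeta_j|\lesssim1$. So \eqref{e:KL} and \eqref{e:exp} give
\[ N_{d-1}(\zeta_j)\lesssim\delta^{-\gamma}+\delta^{-1+(d-1)\sigma/2}\lesssim\delta^{-\sigma}. \]
The lemma with $n=d-1$ again yields $\|m_\delta\|\lesssim1$. This proves the first estimate in \eqref{e:two}.

Since $r_1r_2=(r_1-r_2)/(z_1-z_2)$, the second estimate follows from the first unless $\epsilon:=|z|$ is small. In that case $|a_j|\lesssim\epsilon$, and $|\zeta_j|\approx1$ on the support of $\chi$. The last argument therefore improves to $\|m_\delta\|\lesssim\delta^{\sigma-\gamma}$. Let $C$ be a large constant. The part of $\chi r_1r_2$ smoothly localized to $|\xi_1|\le 2C\epsilon$ has norm
\[ \lesssim\epsilon^{-1}\sum_{\delta\lesssim\epsilon}\delta^{\sigma-\gamma}\lesssim\epsilon^{\sigma-1-\gamma}. \]
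For $|\xi_1|\approx\delta\ge C\epsilon$ we use
\[ r_1r_2=\int_0^1\big(|\xi'|^2-\theta\zeta_1-(1-\theta)\zeta_2\big)^{-2}d\theta . \]
The integrand is the derivative of the resolvent at a point of modulus $\approx1$ and at distance $\approx\delta$ from the real axis. So the lemma applies with $n=d-1$ and $A\approx\delta^{-1-\gamma}$. Summing $\delta^{\sigma-1-\gamma}$ over $\delta\ge C\epsilon$ completes the proof of \eqref{e:two}.

\subsubsection*{Lower bound}
We may assume that $\epsilon=|z|$ is small. Let $h\ge0$ be smooth and supported where $|w|\lesssim\epsilon$. Put
\[ \widehat u=h\widetilde Le_1,\qquad \widehat f=L\widehat u=(\mu w-z)(\nu w-z)he_1 . \]
Then $\widehat{u_1}=(\nu-\mu+O(\epsilon))h$ and $K\ge\|u\|_q/\|f\|_p$.

First, as in \cite[Section 4]{KLS}, let $h$ be a bump function adapted to the box $B$ centered at $|v|e_2$ with sides $\epsilon,\epsilon,\sqrt\epsilon,\dots,\sqrt\epsilon$. Then $\|u\|_q\gtrsim|B|^{1-1/q}$ and $\|f\|_p\lesssim\epsilon^2|B|^{1-1/p}$. Hence
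\[ K\gtrsim\epsilon^{-2+\frac{d+2}2\sigma}=\epsilon^{\sigma-1-(1-\frac d2\sigma)}. \]
Next let $h=\varphi(\xi_1/\epsilon)\varphi((|\xi'|-|v|)/\epsilon)$, with a fixed bump function $\varphi\ge0$. For a small $c>0$ we have $|u_1(x)|\gtrsim\epsilon^2$ when $|x_1|\le c/\epsilon$ and $|x'|\le c$. So $\|u\|_q\gtrsim\epsilon^{2-1/q}$. Also $\partial^\alpha\widehat f=O(\epsilon^{2-|\alpha|})$, and the support has measure $O(\epsilon^2)$. By Plancherel's theorem $\|(1+\epsilon|x|)^df\|_2\lesssim\epsilon^3$, and H\"older's inequality gives $\|f\|_p\lesssim\epsilon^{3-d/p+d/2}$. Hence
\[ K\gtrsim\epsilon^{\sigma-1-(\frac d2-\frac{d-1}p)}. \]
A scalar multiplier has the same norm for $(p,q)$ and $(q',p')$. So this bound also holds with $\frac{d-1}q-\frac{d-2}2$ in the parentheses. Since $1-\frac d2\sigma\ge0$, the largest of the three quantities in parentheses is $\gamma$. \qed

\section{Strong unique continuation: Proof of Theorem \ref{t:pos}}
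From now on $t=-\log|x|$, and, when $d\ge3$, $p=\frac{2d}{d+2}$ and $q=\frac{2d}{d-2}$. We begin with a Carleman estimate whose loss decreases when the data concentrate near a sphere.

\begin{prop}\label{p:car}
Let $d\ge3$, $\tau\in\frac{d-1}2+\mathbb Z$, $\tau\ge2d$, and $t_0\in\R$. Let $\kappa$ be an integer with $0\le\kappa\le\tau/4$. Then, for $u\in C_c^\infty(\R^d\setminus\{0\})^d$,
\[ \Big(\sum_i\|e^{\tau t}u\|_{L^q(S_i)}^p\Big)^{1/p}\lesssim\Big(\frac\tau{1+\kappa}\Big)^{1-\frac2d}\|e^{\tau t+2\kappa|t-t_0|}\Delta^\ast u\|_p . \]
\end{prop}

\begin{proof}
Fix $i$, and set $M=\tau/(1+\kappa)$ and $h_j(t)=\tau t+j\kappa|t-t_0|-\frac14|t-i|$. We claim that if $w$ and $F$ are smooth, compactly supported in $\R^d\setminus\{0\}$, and satisfy $\Delta w=\div F$, then
\begin{equation}\label{e:half}
\|e^{h_1}w\|_2\lesssim M^{1/q}\|e^{h_2}F\|_p,\qquad \|e^{h_0}w\|_q\lesssim M^{1/q}\|e^{h_1}F\|_2 .
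\end{equation}
Assume this for the moment. With $f=\Delta^\ast u$ and $w_{jk}=\partial_ju_k-\partial_ku_j$, we have the classical identities
\[ \nu\Delta\div u=\div f,\qquad \mu\Delta w_{jk}=\partial_jf_k-\partial_kf_j,\qquad \Delta u_k=\partial_k\div u+\sum_j\partial_jw_{jk}. \]
Apply the first estimate in \eqref{e:half} to $\div u$ and $w_{jk}$, and the second to $u_k$. We get $\|e^{h_0}u\|_q\lesssim M^{1-2/d}\|e^{h_2}f\|_p$. Raising this to the power $p$ and summing in $i$ gives the proposition.

To prove \eqref{e:half} we expand in spherical harmonics, as in Jerison \cite{Je}. Write $x=e^{-t}\omega$ and $G=|x|F$, and let $G^r$ and $G^T$ be the radial and tangential parts of $G$. Let $w_k,a_k,b_k$ be the projections of $w$, $G^r$, $\div_{S^{d-1}}G^T$ onto the spherical harmonics of degree $k$. In the rest of this proof $\|\cdot\|$ is the norm of $L^2(S^{d-1})$. The equation becomes
\[ (\partial_t+k)(\partial_t-k-d+2)w_k=(-\partial_t+d-2)a_k+b_k . \]
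Put $w_k^-=((\partial_t+k)w_k+a_k)/(2k+d-2)$ and $w_k^+=w_k-w_k^-$. These functions have compact support, and
\begin{equation}\label{e:ode}
(\partial_t+k)w_k^+=-\frac{(k+d-2)a_k+b_k}{2k+d-2},\qquad (\partial_t-k-d+2)w_k^-=\frac{b_k-ka_k}{2k+d-2}.
\end{equation}
Both right sides have norm $O(g_k)$, where $g_k(t)=\|a_k(t)\|+\|b_k(t)\|/(1+k)$.

Sogge's theorem \cite{So} states that $\|Y\|_{L^q(S^{d-1})}\lesssim(1+k)^{1/q}\|Y\|$ for spherical harmonics $Y$ of degree $k$. It applies also to the first derivatives of the harmonic extension of $Y$, which have degree $k-1$ and norm $O(k\|Y\|)$. By duality and by Bessel's inequality, respectively,
\begin{equation}\label{e:g}
g_k(t)\lesssim(1+k)^{1/q}\|G(t)\|_{L^p(S^{d-1})},\qquad \sum_kg_k(t)^2\lesssim\|G(t)\|^2 .
\end{equation}

Let $j\in\{0,1\}$, $\theta_j=\frac{d-2}2+j$, and $\delta_k=1+\kappa+|k-\tau|$. We show that, for some $c>0$,
\begin{equation}\label{e:mode}
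e^{h_j(t)-\theta_jt}\|w_k(t)\|\lesssim\int e^{-c\delta_k|t-s|}e^{h_{j+1}(s)-\theta_js}g_k(s)\,ds .
\end{equation}
Fix $t$, and let $\pm$ be the sign of $t-t_0$ (either sign if $t=t_0$). For both $l=j$ and $l=j+1$, the number $\ell=\tau-\theta_j\pm l\kappa$ satisfies
\[ h_j(t)-h_{j+1}(s)-\theta_j(t-s)\le\ell(t-s)+\tfrac14|t-s|\qquad\text{for all } s. \]
Moreover $\ell\in\frac12+\mathbb Z$ and $\ell\ge\tau/4$. Choose $l$ so that $|\ell-k|\ge\kappa/2$. Then $|\ell-k|-\frac14\gtrsim\delta_k$ and $\ell+k\gtrsim\delta_k$. Integrate the first equation of \eqref{e:ode} from $-\infty$ if $k>\ell$, and from $+\infty$ if $k<\ell$. Integrate the second from $+\infty$. This gives \eqref{e:mode}.

Consider the operator $T\phi=\big((1+k)^{1/q}e^{-c\delta_k|\cdot|}*\phi\big)_{k\ge0}$ from $L^p(\R)$ to $\ell^2L^2(\R)$. Since $1+k\lesssim M\delta_k$, the convolution kernel of $T^\ast T$ is
\[ \lesssim M^{2/q}\sum_k\delta_k^{2/q-1}e^{-c\delta_k|s|/2}\lesssim M^{2/q}|s|^{-2/q}. \]
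By the Hardy--Littlewood--Sobolev inequality, $T$ has norm $O(M^{1/q})$.

Recall that $dx=e^{-td}\,dt\,d\omega$ and $G=e^{-t}F$. The first estimate in \eqref{e:half} now follows from orthogonality, \eqref{e:mode} with $j=1$, the first part of \eqref{e:g}, and the bound for $T$. For the second, Sogge's theorem gives
\[ \|w(t)\|_{L^q(S^{d-1})}\lesssim\sum_k(1+k)^{1/q}\|w_k(t)\|. \]
We then use \eqref{e:mode} with $j=0$, the bound for $T^\ast$, and the second part of \eqref{e:g}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pos}]
Let $s=\frac d{d-2}$. After a dilation we may assume $\|V\|_{L^{d/2}(S_i)}\le\epsilon_0$ for all $i\ge0$, where $\epsilon_0$ is small depending on $d,\lambda,\mu$. We show that $u=0$ for $|x|<\frac12$.

Let $\chi$ be a cutoff supported in three consecutive shells. Pairing $\Delta^\ast u$ with $\chi^2u$, and using Plancherel's theorem for coercivity, we get
\[ \|\nabla(\chi u)\|_2^2\lesssim\epsilon_0\|\chi u\|_q^2+\||\nabla\chi|u\|_2^2 . \]
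The first term is absorbed by Sobolev's inequality. Thus $\|\nabla u\|_{L^2(S_i)}$, $\|u\|_{L^q(S_i)}$, and $\|\Delta^\ast u\|_{L^p(S_i)}$ are $O(e^{-Ni})$ for every $N$. Let $\tilde u$ be the product of $u$ and a cutoff which is supported in the unit ball and equals $1$ for $|x|\le\frac12$. By truncation near $0$ and mollification, Proposition \ref{p:car} applies to $\tilde u$.

Put $f=\Delta^\ast\tilde u$. If $f=0$ for $|x|<\frac12$, then $u$ is analytic there and flat, and we are done. Suppose not. Let $\mathfrak m$ be the image of $|f|^pdx$ under $x\mapsto t$, and let $\mathfrak m_\tau$ be the probability measure proportional to $e^{p\tau t}d\mathfrak m$. It has no atoms, so the interval
\[ I(\tau)=[a(\tau),b(\tau)]:=\{t\colon \tfrac14\le\mathfrak m_\tau((-\infty,t])\le\tfrac34\} \]
has $\mathfrak m_\tau$-measure $\frac12$. The functions $a$ and $b$ are nondecreasing, because $\mathfrak m_\tau((-\infty,t])$ is nonincreasing in $\tau$. Since $\mathfrak m((\log2,\infty))>0$, we can fix $\tau_1\in\frac{d-1}2+\mathbb Z$ with $\tau_1\ge2d$ and $a(\tau_1)>\log2$. Let $\mathcal T=\{\tau_1,\tau_1+1,\dots\}$. For an interval $J$ put
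\[ [V]_J=\sup_{i\ge0}\|V\|_{L^{d/2}(S_i\cap\{t\in J\})}. \]

We claim that if $\tau\le\tau'$ belong to $\mathcal T$ and $I(\tau)\cap I(\tau')\ne\emptyset$, then
\begin{equation}\label{e:cost}
[V]_J^s\gtrsim\frac{1+\tau'-\tau}{\tau'},\qquad J=[a(\tau),b(\tau')].
\end{equation}
Take $t_0\in I(\tau)\cap I(\tau')$, $\kappa=\lfloor(\tau'-\tau)/8\rfloor$, and $\bar\tau=\tau'-2\kappa$. Then $\bar\tau\in\mathcal T$, $\bar\tau-2\kappa\ge\tau$, and $\kappa\le\bar\tau/4$. With $y=t-t_0$, the choice of $t_0$ gives
\begin{align*}
\int_{y>0}e^{p(\bar\tau+2\kappa)y}d\mathfrak m&\le3\int_{y<0}e^{p\tau'y}d\mathfrak m\le3\int_{y<0}e^{p\bar\tau y}d\mathfrak m,\\
\int_{y<0}e^{p(\bar\tau-2\kappa)y}d\mathfrak m&\le\int_{y<0}e^{p\tau y}d\mathfrak m\le3\int_{y>0}e^{p\tau y}d\mathfrak m\le3\int_{y>0}e^{p\bar\tau y}d\mathfrak m .
\end{align*}
Hence $\|e^{\bar\tau t+2\kappa|t-t_0|}f\|_p^p\le3\|e^{\bar\tau t}f\|_p^p$. We have $I(\bar\tau)\subset J$, and $|f|\le V|\tilde u|$ for $t\in J$. So H\"older's inequality and Proposition \ref{p:car} give
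\[ \tfrac12\|e^{\bar\tau t}f\|_p^p\le[V]_J^p\sum_i\|e^{\bar\tau t}\tilde u\|_{L^q(S_i)}^p\lesssim[V]_J^p\Big(\frac{\tau'}{1+\kappa}\Big)^{p/s}\|e^{\bar\tau t}f\|_p^p . \]
This proves \eqref{e:cost}.

Since $[V]_J\le\epsilon_0$, it follows that $I(\tau)\cap I(\tau')=\emptyset$ when $\tau'\ge2\tau$. We may therefore define $\tau_{j+1}$ as the least element of $\mathcal T$ with $a(\tau_{j+1})>b(\tau_j)$. Let $J_j=[a(\tau_j),b(\tau_{j+1})]$. Then $J_j$ lies to the left of $J_{j+2}$, so these intervals overlap at most twice. Apply \eqref{e:cost} to the pairs $(\tau_j,\tau_{j+1}-1)$. Because $s\ge d/2$ for $d\le4$, we obtain
\[ \sum_j\Big(1-\frac{\tau_j}{\tau_{j+1}}\Big)\lesssim\sum_{i\ge0}\sum_j\|V\|^s_{L^{d/2}(S_i\cap\{t\in J_j\})}\lesssim\sum_{i\ge0}\|V\|_{L^{d/2}(S_i)}^s<\infty . \]
But the series on the left diverges, since $\prod_j\tau_j/\tau_{j+1}=0$. This is a contradiction.
\end{proof}

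\begin{proof}[Proof of Theorem \ref{t:sucp}]
Let $d\in\{3,4\}$. The proof above shows that if $u$ is flat at $x_0$, $B(x_0,R)\subset\Omega$, and $\|V\|_{L^{d/2}(B(x_0,R))}\le\epsilon_0$, then $u=0$ in $B(x_0,R/2)$. The radius can be chosen locally uniformly in $x_0$. Hence the nonempty open set of points near which $u$ vanishes is also closed in $\Omega$, and $u=0$. The cases $d=2$ and $d\ge5$ follow from Theorem \ref{t:neg}.
\end{proof}

\section{Failure of strong unique continuation: Proof of Theorem \ref{t:neg}}
Write $x=(x_1,x_2,y)$, $\zeta=x_1+ix_2$, $\rho=|\zeta|$, and $\mathbf e=(1,i,0,\dots,0)$. The field
\[ H_n=\real(\zeta^n\mathbf e) \]
is the gradient of a harmonic polynomial. Thus $\Delta^\ast H_n=0$, and $|H_n|=\rho^n$. The next proposition cancels $H_n$ at the origin at a small cost. We postpone its proof to Section \ref{s:block}. Call $W\in C^\infty(\R^d;\R^d)$ \emph{tame} if $W$ and each of its derivatives are $O(\log(2+|x|))$.

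\begin{prop}\label{p:block}
Let $d\ge2$ and $\nu\ne\mu$. For every large $n$ there are a compact set $E_n\subset\{\frac12\le|x|\le2\}$, a number $\Lambda_n$, and a tame field $W_n$ such that:
\begin{enumerate}
\item[(a)] $W_n=H_n+O(|x|^{n+2})$ as $x\to0$;
\item[(b)] $\Delta^\ast W_n$ is supported in $E_n$ and is not identically zero;
\item[(c)] $|\Delta^\ast W_n|<\Lambda_n|H_n-W_n|$ on $E_n$;
\item[(d)] $\Lambda_n\lesssim1$ and $|E_n|\approx n^{-(d-2)/2}$ if $d\ge3$, while $\Lambda_n|E_n|\le2^{-n}$ if $d=2$.
\end{enumerate}
\end{prop}

We also need a lemma of Runge type. Let $\Gamma$ be Kelvin's fundamental matrix of $\Delta^\ast$. It is even, symmetric, and real analytic away from $0$. It is homogeneous of degree $2-d$ if $d\ge3$. If $d=2$, then $\Gamma=\alpha\log|x|\,I+\alpha'xx^t/|x|^2$, where $\alpha=\frac1{4\pi}(\frac1\mu+\frac1\nu)\neq0$ and $\alpha'$ is a constant.

\begin{lem}\label{l:runge}
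Let $\mathcal O\subset\R^d\setminus\{0\}$ be open and nonempty. Let $P$ be a real polynomial field of degree at most $k$ with $\Delta^\ast P=0$. There are finitely many points $x^j\in\mathcal O$ and vectors $c_j\in\R^d$ such that
\[ \sum_j\Gamma(x-x^j)c_j=P(x)+O(|x|^{k+1})\qquad\text{as } x\to0. \]
Consequently there is a tame field $Z=P+O(|x|^{k+1})$ with $\Delta^\ast Z$ supported in $\mathcal O$.
\end{lem}
\begin{proof}
A linear functional on $k$-jets at $0$ is a vector distribution $T$ supported at $0$. Suppose that it annihilates $\Gamma(\cdot-x')c$ for all $x'\in\mathcal O$ and $c\in\R^d$. Then $S=\Gamma*T$ vanishes on $\mathcal O$, and by analyticity on $\R^d\setminus\{0\}$. So $S$ has compact support, and
\[ \langle T,P\rangle=\langle\Delta^\ast S,P\rangle=\langle S,\Delta^\ast P\rangle=0. \]
The space of jets is finite dimensional, so the first assertion follows. To get $Z$, cut the sum off near its poles.
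\end{proof}

\begin{proof}[Proof of Theorem \ref{t:neg}]
Fix a large $n_0$ and let $u_{n_0}=H_{n_0}$. We construct radii $r_j$ and smooth fields $u_n$ such that $u_n=H_n+O(|x|^{n+1})$ at $0$, $\Delta^\ast u_n$ is supported in $\bigcup_{n_0\le j<n}r_jE_j$, and
\begin{equation}\label{e:ind}
|\Delta^\ast u_n|<\Lambda_jr_j^{-2}|u_n|\quad\text{on } r_jE_j,\qquad n_0\le j<n .
\end{equation}
Given $u_n$, let $P$ be the homogeneous term of degree $n+1$ in its Taylor series. Since $\Delta^\ast u_n=0$ near $0$, we have $\Delta^\ast P=0$. By (b), $E_n$ has nonempty interior. Lemma \ref{l:runge} gives a tame field $Z=H_{n+1}-P+O(|x|^{n+2})$ with $\Delta^\ast Z$ supported in $E_n$. For small $r>0$ set
\[ u_{n+1}(x)=u_n(x)-r^nW_n(x/r)+r^{n+1}Z(x/r). \]
By (a), $u_{n+1}=H_{n+1}+O(|x|^{n+2})$. Also, $\Delta^\ast(u_{n+1}-u_n)$ is supported in $rE_n$. As $r\to0$,
\[ u_{n+1}\to u_n\ \text{ in } C^{n-1}_{loc}(\R^d),\qquad r^{-n}u_{n+1}(r\,\cdot)\to H_n-W_n\ \text{ in } C^2_{loc}(\R^d). \]
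The first convergence preserves the strict inequalities \eqref{e:ind} for small $r$. The second, together with (c), gives the new inequality on $rE_n$. By (b) it also shows that $\Delta^\ast u_{n+1}\not\equiv0$ there. We choose $r=r_n$ so small that all this holds, that $r_n<r_{n-1}/100$ (with $r_{n_0-1}=1$), and that $\|u_{n+1}-u_n\|_{C^{n-1}(|x|\le n)}\le2^{-n}$.

The fields $u_n$ converge in $C^\infty_{loc}$ to a field $u$, all of whose derivatives vanish at $0$. The sets $r_nE_n$ are disjoint. Hence $\Delta^\ast u=\Delta^\ast u_{n+1}\not\equiv0$ on $r_nE_n$, and $u$ does not vanish identically near $0$. Passing to the limit in \eqref{e:ind}, we get
\[ |\Delta^\ast u|\le V|u|,\qquad V=\sum_{n\ge n_0}\Lambda_nr_n^{-2}\mathbf 1_{r_nE_n}. \]
If $d=2$, then $\|V\|_1\le\sum2^{-n}$. If $d\ge3$, then $V\lesssim|x|^{-2}$. Each shell meets at most one of the sets $r_nE_n$, and each of these sets meets at most three shells. Therefore
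\[ \sum_i\|V\|_{L^{d/2}(S_i)}^s\lesssim\sum_n|E_n|^{2s/d}\lesssim\sum_nn^{-s(d-2)/d}, \]
which is finite for $s>\frac d{d-2}$.
\end{proof}

\section{Proof of Proposition \ref{p:block}}\label{s:block}
\subsubsection*{The case $d\ge3$}
We use Galerkin's representation of elastic fields by biharmonic ones. Let $\beta=\nu/(\nu-\mu)$ and $\mathcal G=\nabla\div-\beta\Delta$. This is where $\nu\ne\mu$ is needed. Direct computation gives
\begin{equation}\label{e:gal}
\Delta^\ast\mathcal G=-\mu\beta\Delta^2 .
\end{equation}
Put $m=n+2$ and $k=2m+2$. For a function $g=g(\rho,y)$,
\begin{equation}\label{e:lift}
\Delta(\zeta^mg)=\zeta^m\Big(\partial_\rho^2+\frac{k-1}\rho\partial_\rho+\Delta_y\Big)g .
\end{equation}
The operator in parentheses is the Laplacian in $(X,y)\in\R^k\times\R^{d-2}$, acting on functions of $\rho=|X|$ and $y$.

For $l>4$ let
\[ \Phi_l(X)=\int_0^\infty s\,(4\pi s)^{-l/2}e^{-|X|^2/4s}ds=\frac{|X|^{4-l}}{2(l-2)(l-4)|S^{l-1}|} \]
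be the fundamental solution of $\Delta^2$ on $\R^l$. The first formula shows that
\begin{equation}\label{e:marg}
\int_{\R^{d-2}}\Phi_{k+d-2}(X,y)\,dy=\Phi_k(X).
\end{equation}
Fix $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Let $0<\varepsilon<\frac14$ and $n\ge\max\{d,\varepsilon^{-2}\}$. Until $\varepsilon$ is fixed, constants are independent of both $\varepsilon$ and $n$. Define
\[ \phi(X,y)=\chi\Big(\frac{|X|-1}\varepsilon\Big)\chi(\sqrt n|y|),\qquad G=\Phi_{k+d-2}*\phi,\qquad g=\frac G{G(0)} . \]
We regard these also as smooth functions on $\R^d$, by taking $X=(x_1,x_2,0,\dots,0)$. Set
\[ W_n=\frac{\real\mathcal G(\zeta^mg\,\overline{\mathbf e})}{2m(m-1)},\qquad E_n=\{x\colon|\rho-1|\le\varepsilon,\ |y|\le n^{-1/2}\}. \]

We have $\mathcal G(\zeta^m\overline{\mathbf e})=2m(m-1)\zeta^n\mathbf e$. Since $g$ is even, $g=1+O(|x|^2)$, and (a) follows. At infinity $\partial^\alpha g=O(|x|^{4-2m-d-|\alpha|})$, so $W_n$ is tame. By \eqref{e:gal} and \eqref{e:lift},
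\begin{equation}\label{e:source}
\Delta^\ast W_n=-\frac{\mu\beta\,\phi}{2m(m-1)G(0)}\,\real(\zeta^m\overline{\mathbf e}),
\end{equation}
which gives (b). For (c), the point is that $G$ is much larger at the origin than on the support of $\phi$. We claim that
\begin{equation}\label{e:G}
G(0)\gtrsim\varepsilon n^{-2},\qquad |\partial^\alpha G|\lesssim\varepsilon^2n^{-2+|\alpha|/2}\quad\text{on } E_n,\quad|\alpha|\le2 .
\end{equation}

For the lower bound, fix $X$ with $\frac12\le|X|\le\frac32$ and substitute $y=|X|w/\sqrt n$ in \eqref{e:marg}. The integrand becomes a multiple of $(1+|w|^2/n)^{-n-d/2}$. This function is $\gtrsim1$ for $|w|\le\frac13$, and it is at most $(1+|w|^2/d)^{-d}$ everywhere. So the region $\sqrt n|y|\le\frac12$ carries a fixed proportion of the integral, and
\[ G(0)\gtrsim\int_{||X|-1|\le\varepsilon/2}\Phi_k(X)\,dX=\frac1{2(k-2)(k-4)}\int_{1-\varepsilon/2}^{1+\varepsilon/2}s^3ds\gtrsim\varepsilon n^{-2}. \]

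For the upper bound, let $\psi$ be the indicator function of $[1-\varepsilon,1+\varepsilon]$. Since $\varepsilon^{-1}\le\sqrt n$, we have $|\partial^\alpha\phi|\lesssim n^{|\alpha|/2}\psi(|X|)$ for $|\alpha|\le2$. By \eqref{e:marg}, $|\partial^\alpha G|\lesssim n^{|\alpha|/2}\mathcal N^2\psi(\rho)$, where $\mathcal N$ is the operator $(-\Delta)^{-1}$ on radial functions in $\R^k$. Newton's formula reads
\[ \mathcal N\psi(\rho)=\frac1{k-2}\int_0^\infty\psi(s)\,s\min\Big\{1,\frac s\rho\Big\}^{k-2}ds, \]
and so $\mathcal N\psi(\rho)\le\frac{2\varepsilon}{k-2}\min\{1,\frac{1+\varepsilon}\rho\}^{k-2}$. Applying the formula again, we find for $|\rho-1|\le\varepsilon$ that
\begin{align*}
\mathcal N^2\psi(\rho)&\le\frac{2\varepsilon}{(k-2)^2}\bigg(\int_0^\rho s\Big(\frac s\rho\Big)^{k-2}ds+\int_\rho^{1+\varepsilon}s\,ds+\int_{1+\varepsilon}^\infty s\Big(\frac{1+\varepsilon}s\Big)^{k-2}ds\bigg)\\
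&\lesssim\frac\varepsilon{n^2}\Big(\frac1n+\varepsilon\Big)\lesssim\frac{\varepsilon^2}{n^2}.
\end{align*}
This proves \eqref{e:G}.

Thus $|\partial^\alpha g|\lesssim\varepsilon n^{|\alpha|/2}$ on $E_n$ for $|\alpha|\le2$. By Leibniz's rule,
\[ |W_n|\lesssim m^{-2}\sum_{j=0}^2m^j\rho^{m-j}\,\varepsilon n^{(2-j)/2}\lesssim\varepsilon\rho^n\qquad\text{on } E_n . \]
We now fix $\varepsilon$, depending only on $d,\lambda,\mu$, so that $|W_n|\le\frac12\rho^n$ on $E_n$. From \eqref{e:source} and \eqref{e:G} we get
\begin{equation}\label{e:final}
|H_n-W_n|\ge\tfrac12\rho^n,\qquad |\Delta^\ast W_n|\lesssim\rho^n\qquad\text{on } E_n .
\end{equation}
So (c) holds with $\Lambda_n$ independent of $n$. Since $|E_n|\approx n^{-(d-2)/2}$, (d) holds too.

\subsubsection*{The case $d=2$}
Here the cause of failure is not specific to the Lam\'e operator. Smoothing out a pole costs little in $L^1$, a mechanism familiar from the counterexample of Kenig and Nadirashvili \cite{KN}.

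Apply Lemma \ref{l:runge} with $P=H_n$, $k=n+1$, and $\mathcal O=\{\frac12<|x|<2\}$. We may assume that the points $x^j$ are distinct and that all $c_j\neq0$. Let $\widetilde\Gamma$ be a smooth real matrix function equal to $\Gamma$ for $|x|\ge1$. Then $\Gamma_\epsilon(x)=\alpha\log\epsilon\,I+\widetilde\Gamma(x/\epsilon)$ equals $\Gamma(x)$ for $|x|\ge\epsilon$. For small $\epsilon$, put
\[ W_n=\sum_j\Gamma_\epsilon(\cdot-x^j)c_j,\qquad E_n=\bigcup_j\{|x-x^j|\le\epsilon\}. \]
Then $W_n$ is tame and (a) holds. So does (b), because $\int\Delta^\ast\Gamma_\epsilon\,dx=I$. On $E_n$ we have $|\Delta^\ast W_n|\le C_n\epsilon^{-2}$ and $|H_n-W_n|\ge C_n^{-1}\log\frac1\epsilon$. Hence (c) holds with $\Lambda_n|E_n|\le C_n'/\log\frac1\epsilon$. Taking $\epsilon$ small gives (d). \qed

\begin{proof}[Proof of the lower bound in Remark \ref{r:JK}]
Let $\tau=n+\frac{d-1}2$ and $U=H_n-W_n$. The field $U$ vanishes to order $n+2$ at $0$ and grows to order $n$ at infinity, while $\tau-\frac dq=n+\frac12$. So the errors from cutting $U$ off near $0$ and $\infty$ tend to zero, and the inequality applies to $U$. On $E_n$ we have $|x|^{-\tau}\rho^n\approx1$. By \eqref{e:final}, $C_\tau\gtrsim|E_n|^{1/q-1/p}\approx\tau^{1-2/d}$.
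\end{proof}

\begin{thebibliography}{99}
\bibitem{BFPRV} J. A. Barcel\'o, M. Folch-Gabayet, S. P\'erez-Esteva, A. Ruiz, M. C. Vilela, \emph{Limiting absorption principles for the Navier equation in elasticity}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012).
\bibitem{Co} L. Cossetti, \emph{Bounds on eigenvalues of perturbed Lam\'e operators with complex potentials}, arXiv:1904.08445.
\bibitem{Gu} S. Guti\'errez, \emph{Non trivial $L^q$ solutions to the Ginzburg--Landau equation}, Math. Ann. 328 (2004).
\bibitem{HS} D. He, A. Sikora, \emph{Resolvent growth, Bochner--Riesz summability, and the Fefferman obstruction}, arXiv:2612.14230.
\bibitem{JKL} E. Jeong, Y. Kwon, S. Lee, \emph{Carleman estimates and boundedness of associated multiplier operators}, Comm. Partial Differential Equations 47 (2022).
\bibitem{Je} D. Jerison, \emph{Carleman inequalities for the Dirac and Laplace operators and unique continuation}, Adv. Math. 62 (1986).
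\bibitem{JK} D. Jerison, C. E. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. 121 (1985).
\bibitem{KN} C. E. Kenig, N. Nadirashvili, \emph{A counterexample in unique continuation}, Math. Res. Lett. 7 (2000).
\bibitem{KRS} C. E. Kenig, A. Ruiz, C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. 55 (1987).
\bibitem{KLW} H. Koch, C.-L. Lin, J.-N. Wang, \emph{Doubling inequalities for the Lam\'e system with rough coefficients}, arXiv:1512.05613.
\bibitem{KL} Y. Kwon, S. Lee, \emph{Sharp resolvent estimates outside of the uniform boundedness range}, Comm. Math. Phys. 374 (2020); arXiv:1810.09740.
\bibitem{KLS} Y. Kwon, S. Lee, I. Seo, \emph{Resolvent estimates for the Lam\'e operator and failure of Carleman estimates}, arXiv:1912.12620.
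\bibitem{LNW} C.-L. Lin, G. Nakamura, J.-N. Wang, \emph{Optimal three-ball inequalities and quantitative uniqueness for the Lam\'e system with Lipschitz coefficients}, Duke Math. J. 155 (2010).
\bibitem{So} C. D. Sogge, \emph{Oscillatory integrals and spherical harmonics}, Duke Math. J. 53 (1986).
\bibitem{Wo90} T. Wolff, \emph{Unique continuation for $|\Delta u|\le V|\nabla u|$ and related problems}, Rev. Mat. Iberoamericana 6 (1990).
\bibitem{Wo94} T. Wolff, \emph{A counterexample in a unique continuation problem}, Comm. Anal. Geom. 2 (1994).
\end{thebibliography}

\end{document}
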